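\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\dot{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{A short proof of intermittency for the heat equation\\ with a rough time fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

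\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
We give a short proof of the Feynman-Kac formula and the moment bounds of Chen, Hu, Kalbasi and Nualart for the heat equation with a noise of Hurst parameter $H\in(0,1/2)$ in time. The upper bound comes from Minkowski's inequality and the lower bound from Jensen's. The equation is verified without Malliavin calculus. For every $H$ the Feynman-Kac field is the limit of the solutions with regularized noise, and for $H>1/6$ it is a weak solution in the symmetric Stratonovich sense. The last property was originally asserted for all $H$; we show that it can fail whenever $H\le 1/6$.
\end{minipage}
\end{center}

\section{Introduction}

A random field is called intermittent when its high moments grow much faster than the corresponding powers of its low moments. The standard example is the heat equation with a random potential; see \cite{CM94,HHNT15}. Chen, Hu, Kalbasi and Nualart \cite{CHKN} found the growth rates for a potential that is rougher in time than white noise, and the purpose of this paper is to simplify their proof. The equation is
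\begin{equation}\label{E:SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\frac{\partial W}{\partial t}\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u_0$ is bounded and measurable, $H\in(0,1/2)$, and $W$ is a centered Gaussian field on $\R\times\R^d$ with
\[
\E[W(t,x)W(s,y)]=\tfrac12\left(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\right)Q(x,y).
\]
The first of the following hypotheses is in force throughout. The second is needed only for the lower bound.
\begin{itemize}
\item[\bf(H1)] For some $\alpha\in(1-2H,1)$ and $C_0>0$, and all $x,y\in\R^d$,
\[
Q(x,x)+Q(y,y)-2Q(x,y)\le C_0|x-y|^{2\alpha}.
\]
\item[\bf(H2)] For some $\beta\in[0,1)$ and $C_2>0$, and all $M>0$,
\[
Q(x,y)\ge C_2M^{2\beta}\qquad\text{whenever }x,y\in[M,\infty)^d.
\]
\end{itemize}
Take a continuous version of $W$, and let $B^x=x+B$, where $B$ is a standard Brownian motion in $\R^d$ independent of $W$. The Feynman-Kac field is
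\begin{equation}\label{E:FK}
u(t,x)=\E^B\left[u_0(B^x_t)\exp\int_0^tW(\ud s,B^x_{t-s})\right].
\end{equation}
We prove that $u$ is well defined and solves \eqref{E:SHE}, in the sense made precise in Theorem \ref{T:Weak}. We also prove that, for all real $k\ge1$, $t\ge1$ and all $x\in\R^d$,
\begin{equation}\label{E:Main}
c_x\exp\left(c\,k^{\frac{2-\beta}{1-\beta}}t^{\frac{2H+\beta}{1-\beta}}\right)
\le\E\left[|u(t,x)|^k\right]\le
C_x\exp\left(C\,k^{\frac{2-\alpha}{1-\alpha}}t^{\frac{2H+\alpha}{1-\alpha}}\right),
\end{equation}
the lower bound under (H2) and $\inf u_0>0$. The four constants are positive, and $c$ and $C$ do not depend on $x$. The exponents match when $\alpha=\beta$, for instance when $d=1$ and $Q$ is a fractional Brownian covariance.

\begin{remark}\label{R:Corrections}
These statements form the main result of \cite{CHKN}, with three necessary corrections. (Numbered references to \cite{CHKN} are to the arXiv version.)
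\begin{enumerate}[(i)]
\item Theorem 3.6 of \cite{CHKN} asserts for every $H$ that $u$ is a weak solution in the sense of Definition \ref{D:Weak} below. We prove this for $H>1/6$. For $H\le1/6$ it is false, already when $Q\equiv1$ (Proposition \ref{P:Counter}). What holds for every $H$ is that the solutions with regularized noise converge to $u$, and that each term of their equation converges. The bounds \eqref{E:Main} are not affected.
\item The value $\alpha=1$ is formally allowed in \cite{CHKN}. We exclude it, because the upper exponents are then undefined and the moments may be infinite. Indeed, if $d=1$, $u_0\equiv1$ and $W(t,x)=x\widehat B_t$ for a fractional Brownian motion $\widehat B$, then $u(t,0)=\exp(\frac12\int_0^t\widehat B_s^2\ud s)$.
\item The prefactor $C_x$ must in general depend on $x$; see Remark \ref{R:x}. It does so in the form of the theorem quoted in \cite{MNX20}.
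\end{enumerate}
\end{remark}

Formula \eqref{E:FK} is due to Hu, Lu and Nualart \cite{HLN12} when $H>1/4$. After \cite{CHKN}, Li and Chen \cite{LC19} obtained precise moment asymptotics under a spatial homogeneity assumption. Ma, Nualart and Xia \cite{MNX20} treated the Skorohod equation, taking the estimates of \cite{CHKN} as input.

Our starting point is to write the variance of the integral in \eqref{E:FK} as a fractional Sobolev norm of a Hilbert space valued function. This form of the norm is known; see Bardina and Jolis \cite{BJ06} for scalar integrands and Chen \cite{Chen20} for related formulas in the parabolic Anderson model. It is equivalent to the covariance formula of \cite{CHKN}. Using it from the outset shortens each part of the proof.

First, regularizing the noise amounts to averaging translates of the integrand. The integral therefore exists by continuity of translations in $L^2$, and the estimates of approximate kernels in \cite{HLN12,CHKN} are not needed.

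Second, both moment bounds are proved with one Brownian path instead of $k$. The upper bound uses Minkowski's inequality and one application of Fernique's theorem, in the manner of \cite[Lemma 3.3]{CHKN}. No series expansion or Mittag-Leffler function appears. For the lower bound we keep the Brownian event used in \cite{CHKN}, but apply Jensen's inequality on it, which bounds $u(t,x)$ from below by a lognormal variable. This replaces the auxiliary Gaussian model of \cite{CHKN} and its vector valued extension of the M\'emin-Mishura-Valkeila inequality.

Third, for the verification of \eqref{E:SHE}, \cite{CHKN} refers to the Malliavin calculus argument of \cite{HLN12}. We reduce it by time reversal to a chain rule along a fixed path, which follows from a second moment computation. The trapezoidal decomposition used there, and the threshold $1/6$, come from the theory of symmetric integrals of a scalar fractional Brownian motion, due to Gradinaru, Nourdin, Russo and Vallois \cite{GNRV05} and to Cheridito and Nualart \cite{CN05}. No result from any of the papers mentioned so far is assumed.

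\bigskip
We write $\|\cdot\|_p$ for the $L^p$ norm with respect to $W$, the Brownian path being fixed, and $[f]_\gamma$ for the $\gamma$-H\"older seminorm of $f$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Section \ref{S:SI} constructs the stochastic integral. Section \ref{S:Upper} proves the upper bound and then verifies the equation. Section \ref{S:Low} proves the lower bound and is independent of Section \ref{S:Valid}. The Appendix lists the standard Gaussian facts (G1)--(G4) that we use, and gives the counterexample.

\section{The stochastic integral along a path}\label{S:SI}

We use the same approximation as \cite{HLN12,CHKN}.

\begin{definition}\label{D:SI}
Let $\W^\ep(s,x)=\frac1{2\ep}(W(s+\ep,x)-W(s-\ep,x))$. For a continuous path $\phi$ in $\R^d$, the integral $\int_0^tW(\ud s,\phi_s)$ is the $L^2(\Omega)$ limit of $\int_0^t\W^\ep(s,\phi_s)\ud s$ as $\ep\downarrow0$, when there is one.
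\end{definition}

Put $q(x)=W(1,x)$. Let $V$ be the closed span of these variables in $L^2(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Then
\begin{equation}\label{E:q}
\langle q(x),q(y)\rangle=Q(x,y),\qquad|q(x)-q(y)|\le C_0^{1/2}|x-y|^\alpha.
\end{equation}
Let $\mu$ be the measure $\frac12H(1-2H)|r-s|^{2H-2}\ud r\,\ud s$ on $\R^2$. We identify a compactly supported function $g:\R\to V$ with its increment $(r,s)\mapsto g(r)-g(s)$, and give it the norm of $L^2(\mu;V)$:
\[
\|g\|_\calH^2=\iint_{\R^2}|g(r)-g(s)|^2\,\ud\mu .
\]
If $g$ vanishes outside $J=[a,b]$, integrating out the variable that lies outside $J$ gives
\begin{equation}\label{E:Norm}
\|g\|_\calH^2=H\int_J|g(s)|^2\left[(s-a)^{2H-1}+(b-s)^{2H-1}\right]\ud s+\iint_{J^2}|g(r)-g(s)|^2\,\ud\mu .
\end{equation}
In particular the scalar function $\one_{[a,b]}$ has squared norm $(b-a)^{2H}$. By polarization, indicators of intervals have the same inner products as increments of fractional Brownian motion. Hence
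\[
q(x)\one_{[a,b]}\longmapsto W(b,x)-W(a,x)
\]
extends to a linear isometry $g\mapsto W(g)$ from $\calH$, the closed span of these functions in $L^2(\mu;V)$, onto the Gaussian space of $W$.

\begin{theorem}\label{T:SI}
Let $J=[a,b]$, and let $f:J\to V$ be $\gamma$-H\"older with $\gamma>1/2-H$. Then $f\one_J\in\calH$ and, with $C=C(H,\gamma)$,
\begin{equation}\label{E:TwoSided}
H\int_J|f(s)|^2(s-a)^{2H-1}\ud s\le\|f\one_J\|_\calH^2\le C|J|^{2H}\Big(\sup_J|f|^2+|J|^{2\gamma}[f]_\gamma^2\Big).
\end{equation}
If $J=[0,t]$ and $f(s)=q(\phi_s)$, then $\int_0^tW(\ud s,\phi_s)$ exists and equals $W(f\one_J)$. Each of its approximations is centered Gaussian with variance at most $\|f\one_J\|_\calH^2$.
\end{theorem}

\begin{proof}
Since $2\gamma+2H-2>-1$, both bounds can be read off from \eqref{E:Norm}. Let $g=f\one_J$ and
\[
g^\ep=\frac1{2\ep}\int_Jf(s)\one_{[s-\ep,s+\ep]}\,\ud s=\frac1{2\ep}\int_{-\ep}^\ep g(\cdot+h)\,\ud h .
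\]
The first expression shows that $g^\ep\in\calH$, and that $W(g^\ep)=\int_J\W^\ep(s,\phi_s)\ud s$ when $f=q\circ\phi$. The translations $(r,s)\mapsto(r+h,s+h)$ act isometrically and strongly continuously on $L^2(\mu;V)$. So the second expression shows that $\|g^\ep\|_\calH\le\|g\|_\calH$ and $g^\ep\to g$.
\end{proof}

\section{The Feynman-Kac formula and the upper moment bound}\label{S:Upper}

Because $2H+\alpha>1$, we can fix $\gamma$ and $\kappa$ such that
\begin{equation}\label{E:gamma}
\tfrac12-H<\gamma<\min\{\alpha/2,\,1-2H\},\qquad\kappa=\gamma/\alpha<\tfrac12 .
\end{equation}
Brownian paths are locally $\kappa$-H\"older, so by \eqref{E:q} Theorem \ref{T:SI} applies to almost all of them. The resulting integrals are limits in probability of jointly measurable variables, and we choose jointly measurable versions. Let
\[
u^\ep(t,x)=\E^B\left[u_0(B_t^x)\exp\int_0^t\W^\ep(s,B^x_{t-s})\ud s\right].
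\]

\subsection{Integrability and the upper bound}

\begin{theorem}\label{T:Upper}
Let $t>0$, $x\in\R^d$ and $k\ge1$. The variable $I=\int_0^tW(\ud s,B^x_{t-s})$ satisfies $\E e^{\lambda I}<\infty$ for all $\lambda\in\R$. With $C=C(d,H,\alpha,C_0)$,
\begin{equation}\label{E:Upper}
\|u(t,x)\|_k\le C\|u_0\|_\infty\exp\left(Ckt^{2H}Q(x,x)+C\big(kt^{2H+\alpha}\big)^{\frac1{1-\alpha}}\right).
\end{equation}
The same bound holds for $u^\ep$, and $u^\ep(t,x)\to u(t,x)$ in $L^k(\Omega)$.
\end{theorem}

\begin{proof}
Let $S=t^{\kappa-1/2}[B]_\kappa$, the seminorm being taken on $[0,t]$. The law of $S$ does not depend on $t$, and $\E^Be^{\eta S^2}<\infty$ for some $\eta>0$ by (G1). The function $f(s)=q(B^x_{t-s})$ satisfies $|f(t)|^2=Q(x,x)$ and $t^{2\gamma}[f]_\gamma^2\le C_0t^\alpha S^{2\alpha}$. By Theorem \ref{T:SI}, conditionally on $B$ the variable $I$ is centered Gaussian with variance
\[
\sigma^2\le Ct^{2H}Q(x,x)+Ct^{2H+\alpha}S^{2\alpha}.
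\]
Young's inequality gives $Ckt^{2H+\alpha}S^{2\alpha}\le\eta S^2+C'(kt^{2H+\alpha})^{1/(1-\alpha)}$. Therefore
\[
\E^Be^{k\sigma^2/2}\le C\exp\left(Ckt^{2H}Q(x,x)+C\big(kt^{2H+\alpha}\big)^{\frac1{1-\alpha}}\right).
\]
It follows that $\E e^{\lambda I}=\E^Be^{\lambda^2\sigma^2/2}<\infty$. The bound \eqref{E:Upper} follows too, since by Minkowski's inequality
\[
\|u(t,x)\|_k\le\|u_0\|_\infty\,\E^B\|e^I\|_k=\|u_0\|_\infty\,\E^Be^{k\sigma^2/2}.
\]
The approximations $I^\ep$ of $I$ have conditional variance at most $\sigma^2$, so $u^\ep$ obeys the same bound. Finally, $\|e^{I^\ep}-e^I\|_k$ tends to $0$ for almost every path and is at most $2e^{k\sigma^2/2}$. Dominated convergence gives the last claim.
\end{proof}

To obtain the upper bound in \eqref{E:Main}, raise \eqref{E:Upper} to the power $k$ and set $\Lambda=k(kt^{2H+\alpha})^{1/(1-\alpha)}$. For $k,t\ge1$ we have $k\le\Lambda$ and $k^2t^{2H}\le\Lambda^{(2-2\alpha)/(2-\alpha)}$. The last exponent is less than $1$, so $k^2t^{2H}Q(x,x)\le\Lambda+C_x$.

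\subsection{Verification of the equation}\label{S:Valid}

For $t>0$, $\varphi\in C_c^\infty(\R^d)$ and a random field $v$, write
\begin{align*}
\mathcal L(v)&=\int_{\R^d}[v(t,x)-u_0(x)]\varphi(x)\,\ud x-\frac12\int_0^t\!\int_{\R^d}v(s,x)\Delta\varphi(x)\,\ud x\,\ud s,\\
\mathcal S^\ep(v)&=\int_0^t\!\int_{\R^d}v(s,x)\varphi(x)\W^\ep(s,x)\,\ud x\,\ud s .
\end{align*}

\begin{definition}\label{D:Weak}
The field $v$ is a \emph{weak solution} of \eqref{E:SHE} if, for every $t$ and $\varphi$, the Stratonovich integral $\lim_{\ep\downarrow0}\mathcal S^\ep(v)$ exists in probability and equals $\mathcal L(v)$.
\end{definition}

This is the notion of \cite[Definitions 3.4 and 3.5]{CHKN}, with the factor $\frac12$ of \eqref{E:SHE} restored.

\begin{theorem}\label{T:Weak}
For every $t>0$ and $\varphi\in C_c^\infty(\R^d)$ the following hold.
\begin{enumerate}[(a)]
\item $\mathcal S^\ep(u^\ep)=\mathcal L(u^\ep)\to\mathcal L(u)$ in $L^1(\Omega)$.
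\item If $H>1/6$, then $\mathcal S^\ep(u)\to\mathcal L(u)$ in $L^1(\Omega)$. Thus $u$ is a weak solution of \eqref{E:SHE}.
\end{enumerate}
\end{theorem}

Part (b) rests on a chain rule. Fix $T>0$ and a $\gamma$-H\"older function $f:\R\to V$ supported in $[-2,T+2]$. Put
\[
N=1+\sup|f|+[f]_\gamma,\qquad X_s=W(f\one_{(-\infty,s]}),
\]
so that $\|X_s\|_2\le CN$ by \eqref{E:TwoSided}. Constants may now depend on $T$, but not on $f$ or $\ep$. We write $O(z)$ for a random variable whose $L^2$ norm is at most $Ce^{CN^2}z$.

\begin{proposition}\label{P:Chain}
For $0\le t\le T$ and $0<\ep\le1/4$,
\[
\frac1{2\ep}\int_0^te^{X_s}\,W\big(f(s)\one_{[s-\ep,s+\ep]}\big)\,\ud s=e^{X_t}-e^{X_0}+O\big(\ep^{3H-\frac12}+\ep^{H+\gamma-\frac12}\big).
\]
\end{proposition}

The proof uses two lemmas, in which $0<\ep\le1/2$. We call $\xi=W(g)$ \emph{$\ep$-local at $s$} if $g$ vanishes outside $[s-\ep,s+\ep]$, $\sup|g|\le CN$, and $\|\xi\|_2\le CN\ep^H$. We also need two identities for bounded, compactly supported $g,\ell\in\calH$. Like \eqref{E:Norm}, they come directly from the definition of the norm. If $g$ and $\ell$ have disjoint supports, then
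\begin{equation}\label{E:Disjoint}
\E[W(g)W(\ell)]=-H(1-2H)\iint\langle g(r),\ell(s)\rangle|r-s|^{2H-2}\,\ud r\,\ud s .
\end{equation}
If $v\in V$ and $\theta(z)=H\operatorname{sgn}(z)|z|^{2H-1}$, then
\begin{equation}\label{E:Ind}
\E[W(g)W(v\one_{[a,b]})]=\int\langle g(r),v\rangle\,[\theta(b-r)+\theta(r-a)]\,\ud r .
\end{equation}

The first lemma says that integrating an odd function of local variables gains a factor $\ep^{1/2}$.

\begin{lemma}\label{L:Cancel}
For $s\in[0,T]$, let $\xi_s$ be $\ep$-local at $s$, let $A_s\in W(\calH)$, and let $a_s,c_s\in\R$, all measurable in $s$. Suppose that
\[
\|A_s\|_2\le CN,\qquad|a_s|\le N^2,\qquad|c_s-\E[A_s\xi_s]|\le CN^2\ep^{H+\frac12}.
\]
If $\Phi\in C^1(\R)$ is odd and $|\Phi'(z)|\le|z|^ne^{|z|}$ with $n\in\{0,2\}$, then for $t\le T$,
\[
\int_0^ta_se^{A_s}\Phi(\xi_s-c_s)\,\ud s=O\big(\ep^{(n+1)H+\frac12}\big).
\]
\end{lemma}

\begin{proof}
All integrals are over $[0,t]$. We have $|\E[\xi_s\xi_r]|\le CN^2\ep^2(\ep+|s-r|)^{2H-2}$, by Cauchy-Schwarz when $|s-r|\le4\ep$ and by \eqref{E:Disjoint} otherwise. Hence, for all $r$ and all $A\in L^2(\Omega)$,
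\begin{equation}\label{E:Bessel}
\int|\E[\xi_s\xi_r]|\,\ud s\le CN^2\ep^{2H+1},\qquad\int(\E[\xi_sA])^2\,\ud s\le CN^2\ep^{2H+1}\|A\|_2^2 .
\end{equation}
The second bound follows from the first: if $p_s=\E[\xi_sA]$, then $\int p_s^2\ud s=\E[A\int p_s\xi_s\ud s]$, while $\|\int p_s\xi_s\ud s\|_2^2\le CN^2\ep^{2H+1}\int p_s^2\ud s$.

Let $b_{sr}=\E[\xi_s(A_s+A_r)]-c_s$. Then $|b_{sr}|\le CN^2\ep^H$, and $\int b_{sr}^2\,\ud s\le CN^4\ep^{2H+1}$ by \eqref{E:Bessel}. By (G2), the second moment that we have to bound is
\[
\iint a_sa_r\,\E\big[e^{A_s+A_r}\big]\,\E\big[\Phi(\xi_s+b_{sr})\Phi(\xi_r+b_{rs})\big]\,\ud s\,\ud r .
\]
For $|b|\le CN^2\ep^H$ we have $\|\Phi'(\xi_s+b)\|_2\le K:=Ce^{CN^2}\ep^{nH}$. Since $\Phi$ is odd, $\E\Phi(\xi_s)=0$, and so $|\E\Phi(\xi_s+b)|\le K|b|$. Together with (G3), this gives
\[
\big|\E\big[\Phi(\xi_s+b_{sr})\Phi(\xi_r+b_{rs})\big]\big|\le K^2\big(|\E[\xi_s\xi_r]|+|b_{sr}b_{rs}|\big).
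\]
The double integral is therefore at most $Ce^{CN^2}\ep^{2nH+2H+1}$.
\end{proof}

\begin{lemma}\label{L:Trace}
If $\xi=W(g)$ is $\ep$-local at $s$, then
\[
\left|\E[\xi X_s]-H\int_0^\ep\langle g(s-h)-g(s+h),f(s)\rangle\,h^{2H-1}\ud h\right|\le CN^2\ep^{2H+\gamma}.
\]
\end{lemma}

\begin{proof}
Write $f\one_{(-\infty,s]}=f(s)\one_{[s-1,s]}+\ell_1+\ell_2$, where $\ell_1=(f-f(s))\one_{[s-2\ep,s]}$. By \eqref{E:Ind}, the first term contributes the stated integral, with an error of at most $CN^2\ep$. By \eqref{E:TwoSided}, $\|\ell_1\|_\calH\le CN\ep^{H+\gamma}$, so $\ell_1$ contributes at most $CN^2\ep^{2H+\gamma}$. The function $\ell_2$ is supported in $(-\infty,s-2\ep]$ and satisfies $|\ell_2(r)|\le N|s-r|^\gamma$. By \eqref{E:Disjoint}, it contributes at most $CN^2\ep\int_{2\ep}^\infty h^{\gamma+2H-2}\ud h$. Since $2H+\gamma<1$, all three errors are at most $CN^2\ep^{2H+\gamma}$.
\end{proof}

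\begin{proof}[Proof of Proposition \ref{P:Chain}]
Set
\[
\delta_s=X_{s+\ep}-X_s,\qquad m_s=\tfrac12(X_s+X_{s+\ep}),\qquad\rho_s=W\big((f(s)-f)\one_{[s-\ep,s+\ep]}\big).
\]
Then $W(f(s)\one_{[s-\ep,s+\ep]})=\delta_s+\delta_{s-\ep}+\rho_s$.

\paragraph{Step 1.} We begin with the increments $\delta$. By \eqref{E:TwoSided}, $\delta_s$ is $\ep$-local both at $s$ and at $s+\ep$. Lemma \ref{L:Trace} shows that $\E[\delta_sX_s]$ and $\E[\delta_sX_{s+\ep}]$ equal $-\frac12|f(s)|^2\ep^{2H}$ and $\frac12|f(s)|^2\ep^{2H}$ respectively, with errors of at most $CN^2\ep^{2H+\gamma}$. Since $\gamma>1/2-H$,
\begin{equation}\label{E:Mid}
|\E[m_s\delta_s]|\le CN^2\ep^{H+\frac12}.
\end{equation}
Thus Lemma \ref{L:Cancel} applies with $A_s=m_s$, $\xi_s=\delta_s$ and $c_s=0$. Now
\[
\tfrac12(e^{X_s}+e^{X_{s+\ep}})\delta_s=e^{X_{s+\ep}}-e^{X_s}+e^{m_s}\Psi(\delta_s),\qquad\Psi(z)=z\cosh\tfrac z2-2\sinh\tfrac z2 .
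\]
Shifting $s$ by $\ep$ in the term containing $\delta_{s-\ep}$, and telescoping, we get
\begin{equation}\label{E:Trap}
\frac1{2\ep}\int_0^te^{X_s}(\delta_s+\delta_{s-\ep})\,\ud s=e^{X_t}-e^{X_0}+R_\ep+O(\ep^H),
\end{equation}
where $R_\ep=\ep^{-1}\int_0^te^{m_s}\Psi(\delta_s)\ud s$. As $\Psi'(z)=\frac z2\sinh\frac z2$, Lemma \ref{L:Cancel} with $n=2$ gives $R_\ep=O(\ep^{3H-1/2})$.

\paragraph{Step 2.} It remains to prove that $\int_0^te^{X_s}\rho_s\,\ud s=O(\ep^{3H+1/2}+\ep^{H+\gamma+1/2})$. The variable $\xi_s=\ep^{-\gamma}\rho_s$ is $\ep$-local at $s$. Lemma \ref{L:Cancel}, with $\Phi(z)=z$, $A_s=X_s$ and $c_s=\E[X_s\xi_s]$, yields
\[
\int_0^te^{X_s}\rho_s\,\ud s=\int_0^te^{X_s}\E[\rho_sX_s]\,\ud s+O\big(\ep^{H+\gamma+\frac12}\big).
\]
Let $w=|f|^2$. The number $\langle f(s+h)-f(s-h),f(s)\rangle$ differs from $\frac12[w(s+h)-w(s-h)]$ by at most $CN^2h^{2\gamma}$. Hence Lemma \ref{L:Trace} gives
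\[
\E[\rho_sX_s]=\frac H2\int_0^\ep[w(s+h)-w(s-h)]\,h^{2H-1}\ud h+O(\ep^{2H+2\gamma}),
\]
and $\ep^{2H+2\gamma}\le\ep^{H+\gamma+1/2}$. Finally, a shift of $s$ by $2h$ shows that
\[
\int_0^te^{X_s}[w(s+h)-w(s-h)]\,\ud s=-\int_0^tw(s+h)\big(e^{X_{s+2h}}-e^{X_s}\big)\ud s+O(h)=O\big(h^{H+\frac12}\big).
\]
The last equality is Lemma \ref{L:Cancel} with $\Phi(z)=2\sinh\frac z2$ and $n=0$, applied to $m_s$ and $\delta_s$ with $2h$ in place of $\ep$; this is allowed by \eqref{E:Mid}. Integration against $h^{2H-1}\ud h$ over $(0,\ep)$ gives $O(\ep^{3H+1/2})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Weak}]
Take $T=t$. For $y\in\R^d$ and $s\le t$, let
\[
I_s=\int_0^sW(\ud r,B_r^y),\qquad I_s^\ep=\int_0^s\W^\ep(r,B^y_r)\,\ud r,\qquad\mathbf E[\,\cdot\,]=\int_{\R^d}u_0(y)\,\E^B[\,\cdot\,]\,\ud y .
\]
Brownian motion on $[0,s]$ started from Lebesgue measure is invariant under time reversal. So for continuous $\psi$ with compact support, possibly depending on $W$,
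\begin{equation}\label{E:Reverse}
\int u(s,x)\psi(x)\,\ud x=\mathbf E\big[\psi(B^y_s)e^{I_s}\big],\qquad
\int u^\ep(s,x)\psi(x)\,\ud x=\mathbf E\big[\psi(B^y_s)e^{I^\ep_s}\big].
\end{equation}
Let $f(s)=\chi(s)\,q(B^y_{(s\vee0)\wedge t})$, where $\chi$ is a Lipschitz function equal to $1$ on $[-1,t+1]$ and supported in $[-2,t+2]$. Then $I_s=X_s-X_0$ and $N\le C(1+|y|+[B]_\kappa)^\alpha$. Let $\Gamma$ be the event that $B^y$ visits the support of $\varphi$ by time $t$. On $\Gamma$ we have $|y|\le C(1+[B]_\kappa)$. Since $\alpha<1$, (G1) gives
\begin{equation}\label{E:Dom}
\int_{\R^d}\E^B\big[\one_\Gamma\,e^{CN^2}\big]\,\ud y<\infty\qquad\text{for every }C.
\end{equation}

Let $Z$ be one of the two processes
\[
Z_s=e^{I^\ep_s}\qquad\text{or}\qquad Z_s=1+\int_0^se^{I_r}\W^\ep(r,B^y_r)\,\ud r .
\]
Given $W$, it is absolutely continuous and adapted to $B$. Also $Z_0=1$ and $\|\dot Z_s\|_2\le C_\ep e^{CN^2}$. Apply It\^o's formula to $\varphi(B^y_s)Z_s$. The martingale term has mean zero, and \eqref{E:Dom} permits integration in $y$. Thus
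\begin{equation}\label{E:Ito}
\int_0^t\mathbf E\big[\varphi(B^y_s)\dot Z_s\big]\ud s=\mathbf E\big[\varphi(B^y_t)Z_t\big]-\int u_0\varphi\,\ud y-\frac12\int_0^t\mathbf E\big[\Delta\varphi(B^y_s)Z_s\big]\ud s .
\end{equation}

For the first choice of $Z$, \eqref{E:Reverse} turns this into $\mathcal S^\ep(u^\ep)=\mathcal L(u^\ep)$. Theorem \ref{T:Upper} and dominated convergence then give (a).

For the second choice, the left side of \eqref{E:Ito} is $\mathcal S^\ep(u)$. Multiplying the identity of Proposition \ref{P:Chain} by $e^{-X_0}$ and using Cauchy-Schwarz, we find
\[
\sup_{s\le t}\|Z_s-e^{I_s}\|_1\le Ce^{CN^2}\big(\ep^{3H-\frac12}+\ep^{H+\gamma-\frac12}\big).
\]
Both exponents are positive when $H>1/6$. By \eqref{E:Dom} and \eqref{E:Reverse}, the right side of \eqref{E:Ito} then tends to $\mathcal L(u)$ in $L^1(\Omega)$. This proves (b).
\end{proof}

\section{The lower moment bound}\label{S:Low}

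\begin{theorem}\label{T:Low}
Assume in addition that (H2) holds and $\inf u_0>0$. There are constants $c,C>0$, depending only on $d,H,\beta,C_2$, such that for all $t>0$, $x\in\R^d$ and $k\ge1$,
\begin{equation}\label{E:Low}
\|u(t,x)\|_k\ge(\inf u_0)\exp\left(c\big(kt^{2H+\beta}\big)^{\frac1{1-\beta}}-C\big(1+|x|^2/t\big)\right).
\end{equation}
\end{theorem}

\begin{proof}
We may take $u_0\equiv1$. For $M>0$ let
\[
D=\big\{B^x_s\in[M,\infty)^d\text{ for all }s\in[t/2,t]\big\}.
\]
Put $g(s)=q(B^x_{t-s})\one_{[0,t]}(s)$ and $\bar g=\E^B[\,g\mid D\,]$. The proof of Theorem \ref{T:Upper} shows that $\E^B\|g\|_\calH<\infty$. So this average is a Bochner integral in $\calH$, and it commutes with the isometry $W$. By Jensen's inequality,
\[
u(t,x)\ge\bbP(D)\,\E^B\big[e^{W(g)}\mid D\big]\ge\bbP(D)\,e^{W(\bar g)}.
\]
Now $|\bar g(s)|^2$ is the mean of $Q(Y,Y')$, where $Y$ and $Y'$ are independent and have the law of $B^x_{t-s}$ given $D$. For $0\le s\le t/2$ it is at least $C_2M^{2\beta}$, by (H2). Hence \eqref{E:Norm} gives $\|\bar g\|_\calH^2\ge\frac12C_2(t/2)^{2H}M^{2\beta}$, and
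\begin{equation}\label{E:Jensen}
\|u(t,x)\|_k\ge\bbP(D)\exp\big(\tfrac k2\|\bar g\|_\calH^2\big)\ge\bbP(D)\exp\big(c_1kt^{2H}M^{2\beta}\big).
\end{equation}

Write $M=r\sqrt t$, and let $b$ be a standard real Brownian motion. Scaling and independence of increments give, for some $C_1=C_1(d)$,
\[
\bbP(D)\ge\left[\bbP\Big(b_{1/2}\ge r+\frac{|x|}{\sqrt t}+1\Big)\,\bbP\Big(\min_{[0,1/2]}b\ge-1\Big)\right]^d\ge e^{-C_1(1+r^2+|x|^2/t)}.
\]
Therefore
\[
\log\|u(t,x)\|_k\ge c_1kt^{2H+\beta}r^{2\beta}-C_1r^2-C_1(1+|x|^2/t).
\]
Choose $r$ so that $2C_1r^{2-2\beta}=c_1kt^{2H+\beta}$. The first two terms then add up to $C_1r^2$, and \eqref{E:Low} follows.
\end{proof}

For fixed $x$, the first term in the exponent of \eqref{E:Low} dominates when either $k$ or $t$ is large. To obtain the lower bound in \eqref{E:Main}, raise \eqref{E:Low} to the power $k$ and set $\Lambda=k(kt^{2H+\beta})^{1/(1-\beta)}$. For $k,t\ge1$ we have $k\le\Lambda^{1/2}$. Hence $k\,[\,|\log\inf u_0|+C(1+|x|^2)]\le c\Lambda/2+C_x$.

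\begin{remark}\label{R:x}
Take $x=(2M,\dots,2M)$ in \eqref{E:Jensen} and let $M\to\infty$, so that $\bbP(D)\to1$. This shows that $\sup_x\|u(t,x)\|_k=\infty$ when $\beta>0$.
\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We use the following textbook facts; see \cite{Bog98,Janson97}. In (G2)--(G4) the variables are jointly centered Gaussian. The functions $F$ and $G$, and the derivatives that appear, are continuous and grow at most exponentially.
\begin{itemize}
\item[(G1)] (Fernique) For $\kappa<1/2$, on any bounded time interval, $\E\exp(\eta[B]_\kappa^2)<\infty$ for some $\eta>0$.
\item[(G2)] (Shift of the mean) $\E[e^AF(\xi,\zeta)]=\E[e^A]\;\E\big[F(\xi+\E[A\xi],\,\zeta+\E[A\zeta])\big]$.
\item[(G3)] $|\operatorname{Cov}(F(\xi),G(\zeta))|\le|\E[\xi\zeta]|\,\|F'(\xi)\|_2\|G'(\zeta)\|_2$. Indeed, if $\zeta'$ is an independent copy of $\zeta$, the covariance equals $\E[\xi\zeta]\int_0^1\E[F'(\xi)G'(\tau\zeta+\sqrt{1-\tau^2}\,\zeta')]\,\ud\tau$.
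\item[(G4)] Let ${:}\zeta^3{:}=\zeta^3-3\zeta\,\E[\zeta^2]$. Then
\[
\E\big[F(A,\xi)\,{:}\zeta^3{:}\big]=\E\big[(\E[A\zeta]\,\partial_1+\E[\xi\zeta]\,\partial_2)^3F(A,\xi)\big].
\]
On the closed span of the variables ${:}\zeta^3{:}$, the $L^2$ and $L^4$ norms are equivalent.
\end{itemize}

The next proposition is not used in the proofs above. It shows that the restriction in Theorem \ref{T:Weak}(b) cannot be removed. The obstruction is the cubic variation identified in \cite{GNRV05,CN05}.

\begin{proposition}\label{P:Counter}
Let $H\le1/6$, $Q\equiv1$ and $u_0\equiv1$. Then (H1) holds for every $\alpha\in(1-2H,1)$, but the field \eqref{E:FK} is not a weak solution in the sense of Definition \ref{D:Weak}.
\end{proposition}

\begin{proof}
Fix $t>0$ and $\varphi$ with $\int\varphi=1$. In the notation of Section \ref{S:Valid} we have $V=\R$, $f=\chi$, $\rho_s=0$ and $u(s,x)=e^{X_s-X_0}$ for $0\le s\le t$. By \eqref{E:Trap},
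\[
\mathcal S^\ep(u)-\mathcal L(u)=e^{-X_0}\big(R_\ep+O(\ep^H)\big).
\]
Suppose that $u$ is a weak solution. Then $R_\ep\to0$ in probability, and so does $F_\ep=\ep^{1/2-3H}R_\ep$, because $H\le1/6$. By Step 1 of the proof of Proposition \ref{P:Chain}, $F_\ep$ is bounded in $L^2$. Hence $F_\ep\to0$ in $L^{4/3}$.

For $s,r\in[0,t]$ put $a_{sr}=\E[m_s\delta_r]$ and $b_{sr}=\E[\delta_s\delta_r]$. Then $b_{sr}=\ep^{2H}\nu((s-r)/\ep)$, where
\[
\nu(z)=\tfrac12\left(|z+1|^{2H}+|z-1|^{2H}-2|z|^{2H}\right)
\]
is bounded and integrable. The variable $G_\ep=\ep^{-3H-1/2}\int_0^t{:}\delta_r^3{:}\,\ud r$ has second moment $6\ep^{-6H-1}\iint b_{sr}^3\le C$. It is therefore bounded in $L^4$, and $\E[F_\ep G_\ep]\to0$.

On the other hand, (G4) gives
\[
\E[F_\ep G_\ep]=\ep^{-6H-1}\sum_{j=0}^3\binom3j\int_0^t\!\int_0^ta_{sr}^{3-j}\,b_{sr}^j\;\E\big[e^{m_s}\Psi^{(j)}(\delta_s)\big]\,\ud s\,\ud r,
\]
and $|\E[e^{m_s}\Psi^{(j)}(\delta_s)]|\le C\ep^{(3-j)H}$. The definition of the norm shows that $|\E[W(g)W(\one_J)]|\le2\sup|g|\,|J|^{2H}$, so $|a_{sr}|\le C\ep^{2H}$. Also $\iint(a_{sr}^2+|b_{sr}|)\le C\ep^{2H+1}$ by \eqref{E:Bessel}. Thus $\iint|a_{sr}|^3\le C\ep^{4H+1}$, and $\iint|a_{sr}|^{3-j}|b_{sr}|^j\le C\ep^{6H+1}$ for $j=1,2$. The terms with $j\le2$ therefore contribute at most $C\ep^H$. Since $\Psi'''(0)=1/2$, the term $j=3$ converges to
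\[
\frac12\int_0^t\E\big[e^{X_s}\big]\ud s\int_\R\nu(z)^3\,\ud z .
\]
The Fourier transform of $\nu$ is $\widehat\nu(\lambda)=c(1-\cos\lambda)|\lambda|^{-1-2H}$, which is positive almost everywhere. Hence $\int\nu^3=c'(\widehat\nu*\widehat\nu*\widehat\nu)(0)>0$. This contradicts $\E[F_\ep G_\ep]\to0$.
\end{proof}

\end{document}
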